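\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\Push}{\mbox{$\mathit{push}$}}
\newcommand{\Pop}{\mbox{$\mathit{pop}$}}
\newcommand{\Pass}{\mbox{$\mathit{pass}$}}
\newcommand{\floors}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceils}[1]{\left\lceil #1 \right\rceil}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title{Navigation Stacks and the Optimal Space-Time Trade-Off\\
for Delaunay Triangulations in Every Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the computation of Delaunay triangulations, or equivalently of the
vertices of Voronoi diagrams, on a random-access machine with read-only input,
write-only output, and $O(S)$ bits of workspace. The input consists of $N$ sites
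in general position in $\mathbb{R}^d$, where $d\ge 2$ is fixed. With
$m=\ceils{d/2}$, we prove that for every $S\ge\lg N$ the randomized time
complexity of the problem is
\[
\Theta\bigl(N\,(N/S)^m+N^m+N\lg N\bigr).
\]
(Throughout, $\lg x$ means $\log_2\max\set{2,x}$.) In the plane this is
$\Theta(N^2/S+N\lg N)$, which improves the best known trade-off by a factor of
up to $\lg^2N$ and equals the cost of sorting. For $d\ge3$ it follows that
$\Theta(N^{1/m})$ bits are necessary and sufficient for worst-case optimal time.
The algorithm never errs, whereas the lower bound allows bounded error. If
$S\ge N^{\varepsilon}$ and $d$ is two or odd, the algorithm can be made
deterministic. Our main tool is a stack of nested subsets of the input that is
stored by quantile thinning, the technique behind adjustable navigation piles.
\end{abstract}

\section{Introduction}

\subsection{Problem Area}
When the input cannot be overwritten and the workspace is small, an algorithm
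must recompute what it cannot remember. The exact price of this is known for
only a handful of problems. For sorting $N$ elements with $O(S)$ bits, Beame
\cite{Bea91} proved that $\Omega(N^2/S)$ time is needed, and Pagter and Rauhe
\cite{PR98} attained $O(N^2/S+N\lg S)$. Darwish, Elmasry, and Katajainen
\cite{DEK15} simplified the underlying data structure into the adjustable
navigation pile, and obtained the same bound for planar convex hulls.

For Delaunay triangulations and Voronoi diagrams the question has stayed open;
see the survey \cite{BKM18}. In the plane, Asano et al.\ \cite{AMRW11} achieved
$O(N^2)$ time with a constant number of words. With $O(s)$ words, that is,
$S=s\lg N$, Korman et al.\ \cite{KMRRSS15} achieved
$O((N^2/s)\lg s+N\lg s\lg^*s)$ expected time, and Banyassady et al.\
\cite{BKMRRSS17} achieved $O((N^2/s)\lg s)$ deterministic time. The last bound
exceeds $N^2/S$ by the factor $\lg s\lg N$. For $d\ge3$, where there can be
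$\Theta(N^{\lceil d/2\rceil})$ simplices, reverse search \cite{AF92} spends
$O(N)$ time per simplex with a constant number of words, and Chazelle's
algorithm \cite{Cha93} is worst-case optimal when space is unrestricted. We are
not aware of an earlier trade-off for sublinear workspace in these dimensions.

\subsection{Model of Computation}
A read-only array holds $N$ \emph{sites} in $\mathbb{R}^d$. They are in general
position: no $d+1$ lie on a hyperplane and no $d+2$ on a sphere. The dimension
is a constant, and $m=\ceils{d/2}$. The task is to print every Delaunay simplex
once, as a list of $d+1$ indices, in any order. This amounts to printing the
Voronoi vertices with their defining sites, which is the output convention of
\cite{KMRRSS15}.

The workspace is that of a word RAM with words of $\Theta(\lg N)$ bits. The
sites are examined through \emph{tests}. A test returns, in constant time, the
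sign of a constant-degree polynomial in the coordinates of a constant number of
sites. A \emph{step} is a word operation or a test. A randomized algorithm may
draw a random word in one step, but has to store it in order to see it again.
All our space bounds hold in the worst case. We may assume that $N$, and hence
$S$, exceeds any given constant.

\subsection{Our Results}
We determine the space-time trade-off, up to constant factors, for every fixed
$d\ge2$ and every $S\ge\lg N$. Table~\ref{table} places the bounds next to the
earlier ones.

Section~\ref{sec:stack} introduces the \emph{navigation stack}. It represents a
shrinking sequence of subsets of $S$ scattered input elements in $O(S)$ bits,
although their positions would need about $S\lg(N/S)$ bits. The principle is
that of the navigation pile: the fewer elements a level describes, the more
precisely it can afford to locate them, so that both the space and the scanning
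costs form convergent series.

Sections~\ref{sec:split} and~\ref{sec:alg} give the algorithm
(Theorem~\ref{thm:upper}). We cut the problem into $O((N/S)^m)$ subproblems of
$S$ sites each. Using the stack, we solve a subproblem with $O(1)$ bits per site,
and the total overhead for locating its sites is $O(N)$. In the plane,
$O(N\lg N)$ time is thus reached with $O(N/\lg N)$ bits. In three dimensions,
$O(N^2)$ time is reached with $O(\sqrt N)$ bits. The upper bound applies equally
to convex hulls in $\mathbb{R}^{d+1}$.

Section~\ref{sec:lower} gives the matching lower bound
(Theorem~\ref{thm:lower}). For $d\ge3$ and small $S$, it is polynomially larger
than both the sorting bound and the size of the output.

\begin{table}[tb]
\caption{Worst-case bounds for Delaunay triangulations of $N$ read-only sites in
$\mathbb{R}^d$; here $m=\ceils{d/2}$, $S\ge\lg N$, and $s=S/\lg N\le N$.}
\label{table}
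\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Reference} & $d$ & \textbf{Space in bits} & \textbf{Time}\\
\hline
\cite{AMRW11} & $2$ & $O(\lg N)$ & $O(N^2)$\\
\cite{KMRRSS15} & $2$ & $O(S)$ & $O((N^2/S)\lg s\lg N+N\lg s\lg^*s)$ expected\\
\cite{BKMRRSS17} & $2$ & $O(S)$ & $O((N^2/S)\lg s\lg N)$\\
{}[this paper] & $2$ & $O(S)$ & $\Theta(N^2/S+N\lg N)$ expected\\
\hline
\cite{AF92} & $\ge3$ & $O(\lg N)$ & $O(N^{m+1})$\\
\cite{Cha93} & $\ge3$ & unrestricted & $O(N^m)$\\
{}[this paper] & $\ge3$ & $O(S)$ & $\Theta(N^{m+1}/S^m+N^m)$ expected\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Related Techniques}
Quantile thinning originates with Pagter and Rauhe \cite{PR98}; we take it, and
its name, from \cite{DEK15}. Section~\ref{sec:split} adapts established methods
to a small workspace. These are Clarkson's canonical triangulation \cite{Cla88},
the Clarkson-Shor analysis \cite{CS89}, the resampling of Chazelle and Friedman
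\cite{CF90}, Mulmuley's observation that bounded independence suffices for
geometric sampling \cite{Mul96}, and deterministic approximation by repeated
halving \cite{BCEG07,CM96,Mat95}. Two-level sampling was already applied to our
problem in \cite{KMRRSS15}. The lower bound follows the general scheme of Borodin
and Cook \cite{BC82} and Beame \cite{Bea91}, on the moment-curve inputs familiar
from worst-case constructions for Voronoi diagrams \cite{Sei91}.

\subsection{Standard Tools}
\label{sec:tools}
We use the following results, in which the dimension $D\ge3$ is fixed.
\begin{description}
\item[Upper-bound theorem \cite{McM70}:] A $D$-polytope with $r$ facets has
$O(r^{\lfloor D/2\rfloor})$ vertices.
\item[Reverse search \cite{AF92}:] Consider a polytope given by $r$ inequalities,
no $D+1$ of which are tight at one point. Starting from its lexicographically
smallest vertex, all vertices can be listed in $O(r)$ steps each, storing $O(1)$
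indices. The same holds for each of its faces.
\item[Convex hulls in memory:] The hull of $b$ points in general position in
$\mathbb{R}^D$ can be computed in $O(b^{\lfloor D/2\rfloor}+b\lg b)$ steps with
$O(b^{\lfloor D/2\rfloor})$ pointers. We use deterministic algorithms for $D=3$
\cite{PH77} and for even $D$ \cite[Chapter~8]{Ede87}. For odd $D\ge5$ we use the
Las Vegas algorithm of \cite{CS89}, restarted whenever it exceeds twice its
expected time bound, so that the space bound always holds.
\item[Tail bound \cite{BR94}:] Let $\kappa\ge4$ be a fixed even integer. If $Z$
is a sum of $\kappa$-wise independent $0$-$1$ variables and has mean $\mu$, then
$\Pr[|Z-\mu|\ge z]=O(((\mu+1)/z^2)^{\kappa/2})$ for $z>0$.
\end{description}

\section{Memory-Adjustable Navigation Stacks}
\label{sec:stack}

\subsection{Assumptions}
In this section $N$ and $S$ are powers of two, $S=\Omega(\lg N)$, and
$S\le N/4$. A set $X$ of at most $S$ array entries, the \emph{candidates}, is
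given implicitly: for any position we can decide in $O(1)$ time whether it holds
a candidate. Put
\[
\lambda=\min\set{\lg(N/S),\,(m+1)\lg S},\qquad
\ell=\ceils{\lg\lambda},\qquad
\beta_i=\min\set{2^i,\lambda}\quad(0\le i\le\ell).
\]
Thus $\lambda\le2^\ell<2\lambda$, $\beta_\ell=\lambda$, and $\beta_i=2^i$ for
$i<\ell$.

\subsection{Quantiles and Handles}
At level $i$ the array is cut into $S2^{\beta_i}$ \emph{quantiles} of equal
length. At level $\ell$ this length is
\begin{equation}\label{eq:q}
q=\frac{N}{S2^\lambda}=\max\set{1,\frac{N}{S^{m+2}}}.
\end{equation}
The \emph{handle} of a candidate consists of the number of its level-$\ell$
quantile and its rank among the candidates of that quantile. It fits in a
\emph{short word} of $O(\lg S)$ bits. A scan of one quantile converts a handle
into a position or the other way round. So a step of an algorithm that refers to
candidates by their handles takes $O(q)$ time, and \eqref{eq:q} yields two rules.
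\begin{enumerate}
\item[(H1)] Any $S\lambda^{O(1)}$ steps take $N\lambda^{O(1)}/2^\lambda=O(N)$ time.
\item[(H2)] Any $\Phi=O(S^{m+1})$ steps take $O(\Phi+N)$ time.
\end{enumerate}
Handles are therefore fast enough. The difficulty is that only $O(S/\lg S)$ of
them fit in the workspace, and a scan of the array for each new batch is too slow.

\subsection{Representation and Operations}
A \emph{filter} is a predicate on candidates that is described by $O(1)$ short
words and evaluated in $O(1)$ steps. The stack holds filters $f_1,\ldots,f_h$,
where $h\le\ell$. Let $Y_i$ be the set of candidates accepted by all of
$f_1,\ldots,f_i$; in particular, $Y_0=X$. The user has to guarantee that, for a
constant $\gamma$,
\begin{equation}\label{eq:thin}
|Y_i|\le\gamma S/4^i.
\end{equation}

For each $i\le h$, a bit string $B_i$ lists in increasing order the level-$i$
quantiles that meet $Y_i$. Only the differences between successive quantile
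numbers are recorded, a difference $x\ge1$ by a prefix code of at most
$1+2\log_2x$ bits \cite{Eli75}. Let $\theta=4^i2^{\beta_i}$. The differences sum
to at most $S2^{\beta_i}$, and $\log_2x\le\log_2\theta+x/\theta$. Hence the
length of $B_i$ is at most
\[
\frac{\gamma S}{4^i}\,(1+4i+2^{i+1})+\frac{2S}{4^i}=O(S/2^i).
\]
The strings are stored one after another and take $O(S)$ bits in total. Their
offsets and the filters add $O(\ell\lg S)=O(S)$ bits. One scan of the array
constructs $B_0$. There are three operations.

\begin{description}
\item[$\Push(f_i)$:] Decode $B_{i-1}$, scan the listed quantiles, apply
$f_1,\ldots,f_i$ to the candidates met, and write $B_i$. Coding and decoding take
$O(S)$ time, the scans $O(N/2^{\beta_{i-1}})$, and the filters $O(iSq)$. Since
$S\le Sq\le N/2^{\beta_{i-1}}$, the total is $O(iN/2^{2^{i-1}})$.
\item[$\Pop()$:] Discard the topmost filter and its string.
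\item[$\Pass()$:] This is allowed when $h=\ell$. Decode $B_\ell$ and deliver the
handles of all candidates in the listed quantiles, a superset of $Y_\ell$. We
include in the cost $O(1)$ steps of the user for each handle. If $q=1$, the time
is $O(S/2^\ell)=O(S/\lambda)$. Otherwise it is $O(Sq)=O(N/S^{m+1})$.
\end{description}

We record what has been shown.

\begin{lemma}\label{lem:stack}
Subject to \eqref{eq:thin}, a navigation stack occupies $O(S)$ bits and is set up
in $O(N)$ time. A \Push{} to level $i$ takes $O(iN/2^{2^{i-1}})$ time, a \Pop{}
takes $O(1)$ time, and a \Pass{} takes $O(S/\lambda+N/S^{m+1})$ time.
\end{lemma}

\section{Splitting the Problem}
\label{sec:split}

\subsection{Polytopes and Their Triangulations}
\label{sec:poly}
Let $D=d+1$, so that $m=\floors{D/2}$. Lift each site $y$ to
$(|y|^2,y)\in\mathbb{R}^D$. No $D+1$ lifted points lie on a hyperplane. Call the
first $D+1$ of them the \emph{base}, move the origin to their centroid, and let
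$H$ be the set of the others. A lifted point $h$ stands for the constraint
$\langle h,x\rangle\le1$. For $X\subseteq H$, let $Q(X)$ be the polytope defined
by $X$ together with the base. It is bounded, it has the origin in its interior,
and at no point are more than $D$ constraints tight.

To \emph{solve} $X$ is to list the vertices of $Q(X)$, each by its $D$ tight
constraints. By polarity, the vertices of $Q(H)$ are the facets of the hull of
the lifted points. Those with negative first coordinate are the lower facets,
that is, the Delaunay simplices \cite{Ede87}. So it suffices to solve $H$.

The \emph{bottom} of a face is its lexicographically smallest vertex. Consider a
chain of faces $F_0\subset\cdots\subset F_D=Q(R)$ with $\dim F_i=i$. If their
bottoms are distinct, they span a simplex. These simplices form the canonical
triangulation $\Tri(R)$ of $Q(R)$ \cite{Cla88}. Each vertex starts $D!$ chains,
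so $|\Tri(R)|=O((1+|R|)^m)$.

A member of $H$ \emph{defines} such a simplex $\Delta$ if it is tight at a vertex
of $\Delta$, and \emph{conflicts} with $\Delta$ if it is violated at a vertex.
There are at most $g=D(D+1)$ definers. For any $R'\subseteq H$,
\begin{equation}\label{eq:local}
\Delta\in\Tri(R')\iff R'\text{ contains all definers and no conflicts of }\Delta.
\end{equation}
Necessity is clear. Conversely, the condition makes $Q(R')$ and $Q(R)$ coincide
near every vertex of $\Delta$. Being the bottom of a face is a local property, so
the same sets of tight constraints give a chain in $Q(R')$ with the same bottoms.

We can list $\Tri(R)$ while storing $O(1)$ indices. Let $r=1+|R|$. At most $D$
ray shots, starting from the origin, reach a vertex, and from there we descend
along edges to the bottom of $Q(R)$. Given a face $F$ and its bottom $v$, we list
the vertices of $F$ by reverse search. At each vertex $u\ne v$ we find, with
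$O(1)$ tests, the facets of $F$ whose bottom is $u$, and recur on them. A call on
a face of dimension $0$ completes a simplex. Every vertex visited by a call
belongs to a simplex that this call produces, and the recursion has depth $D$.
Consequently the whole process takes $O(r)$ steps per simplex.

\subsection{Cells and Splittings}
\label{sec:cells}
To break ties, say that $\Delta$ \emph{owns} a point $x$ if it contains
\[
x(\xi)=(1-\xi)x+(\xi^2,\xi^3,\ldots,\xi^{D+1})
\]
for all sufficiently small $\xi>0$. If $x\in Q(R)$, then for small $\xi$ the
point $x(\xi)$ is interior to $Q(R)$ and stays strictly on one side of any given
hyperplane. So exactly one simplex of $\Tri(R)$ owns $x$. An owner of $x$
contains $x$. For a point given by $D$ tight constraints, ownership is decided by
$O(1)$ tests.

For a point $v$, let $L(v)=\set{h\in H:\langle h,v\rangle\ge1}$. Let $L(\Delta)$
be the union of $L(v)$ over the vertices of $\Delta$; it consists of the definers
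and the conflicts. By convexity,
\begin{equation}\label{eq:convex}
x\in\Delta\ \Longrightarrow\ L(x)\subseteq L(\Delta).
\end{equation}
A \emph{cell} $C$ is a sequence of $O(1)$ simplices. It owns the points that all
its simplices own, and $L(C)$ is the intersection of their sets $L(\Delta)$. (The
empty cell owns everything and has $L(C)=H$.) A \emph{$b$-splitting} of $X$ is a
family of cells such that every point of $Q(X)$ has exactly one owner, and every
\emph{list} $X\cap L(C)$ has at most $b$ elements. In our constructions all the
definers involved belong to $X$.

If $C$ owns $x$, then by \eqref{eq:convex} every constraint of $H$ outside $L(C)$
holds strictly at $x$. Thus $Q(X)$ and $Q(X\cap L(C))$ coincide near $x$. It
follows that \emph{we solve $X$ by solving each list and keeping the vertices
owned by its cell}; every vertex is then found exactly once. Moreover,
$Q(X)\subseteq Q(X\cap L(C))$. So a splitting can be refined by splitting a list
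and appending each new cell to $C$.

\subsection{Random Splitting}
\label{sec:random}
Suppose that $X$ has $n$ elements that can be accessed by rank. For an integer
$1\le a\le n$, an \emph{$a$-sample} $R$ is drawn as follows. Cut $X$ into groups
of $a$ consecutive elements. Take a prime $p\in(n,2n]$; random guessing and trial
division find one in $O(n)$ expected steps. Draw a random polynomial $\varphi$ of
degree less than $\kappa+g$ over $\mathbb{Z}_p$, where $\kappa\ge2(g+2m+3)$ is an
even constant. From group $u$ select the element at offset $\varphi(u)\bmod a$,
if there is one. The choices are $(\kappa+g)$-wise independent, each element is
selected with probability between $1/(2a)$ and $2/a$, and $R$ is described by
$O(\lg n)$ bits.

Give a simplex with $k$ conflicts in $X$ the weight $w=1+k/a$. We claim that
\begin{equation}\label{eq:moment}
\mathbf{E}\sum_{\Delta\in\Tri(R)}w(\Delta)^{2m+2}=O((n/a)^m).
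\end{equation}

First, a simplex with $e$ definers and weight $w$ appears with probability
$O(a^{-e}w^{-\kappa/2})$. Indeed, its definers are all selected with probability
at most $(2/a)^e$, which is enough if $k\le2ga$. Otherwise at least $k/2$
conflicts lie outside the groups of the definers. Given the choices in those
groups, the number of these conflicts that are selected is a sum of $\kappa$-wise
independent indicators with mean at least $k/(4a)\ge1$. By the tail bound, it is
zero with probability $O(w^{-\kappa/2})$.

Second, among the simplices that occur for some subset of $X$, let $M$ have $e$
definers and at most $k$ conflicts, where $k\ge2$. Select the elements of $X$
independently with probability $1/k$. By \eqref{eq:local} and the size bound for
triangulations, $Mk^{-e}(1-1/k)^k=O((1+n/k)^m)$. Taking $k=2^{j+1}a$, we see that
$O((2^ja)^e(n/a)^m)$ simplices have $e$ definers and weight in $[2^j,2^{j+1})$.
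They contribute $O((n/a)^m\,2^{j(g+2m+2-\kappa/2)})$ to the expectation. Summing
over $e$ and $j$ proves \eqref{eq:moment}.

Now let $2g\le b\le n$. Draw a $b$-sample $R$ and list $\Tri(R)$. For each
simplex $\Delta$, count $Y=X\cap L(\Delta)$ by a scan and put $t=|Y|/b$; note
that $t\le w(\Delta)$. If $t\le1$, output the cell $(\Delta)$. Otherwise draw an
$a$-sample $R'$ of $Y$ with $a=\max\set{1,\floors{b/(ct)}}$, for a large constant
$c$. Then $|Y|/a\le2ct^2$. Check that $|Y\cap L(\Delta')|\le b$ for all
$\Delta'\in\Tri(R')$, and redraw $R'$ until this is so. Then output the
$O(t^{2m})$ cells $(\Delta,\Delta')$.

If $a=1$, then $R'=Y$ and the check succeeds. If $a>1$, an offending simplex has
more than $b/2$ conflicts in $Y$, and so weight at least $ct/2$. By
\eqref{eq:moment} for $Y$ and Markov's inequality, the check fails with
probability $O((2ct^2)^m/(ct/2)^{2m})=O(c^{-m})\le1/2$. We do not store $Y$, but
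fetch each of its elements by a scan of $X$. A trial therefore takes
$O(t^{2m}\cdot t^2\cdot n)$ steps. Another use of \eqref{eq:moment} bounds the
total work and the number of cells.

\begin{lemma}\label{lem:random}
Let $2g\le b\le n=|X|$. Given access to $X$ by rank, the cells of a $b$-splitting
can be generated one at a time in $O(n(n/b)^m)$ expected steps with $O(1)$ words.
Their expected number is $O((n/b)^m)$, and each has at most two simplices.
\end{lemma}

\subsection{Deterministic Splitting}
Here $X$ is only read in sequential \emph{passes}. A pass may spend $O(1)$ steps
per element, and other steps are counted separately. A word holds $O(\lg n)$ bits
or a reference to an element.

A \emph{range} is a Boolean combination of at most $2D+2$ sets $L(v)$. A subset
$W$ of a non-empty set $X$ is a \emph{$\delta$-approximation} if, for each range,
the fractions of $W$ and of $X$ in the range differ by at most $\delta$. Errors
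add up when approximations are composed.

We first halve a block of $2u$ elements, where $u$ is at least a large constant.
Any subset cut from the block by a halfspace consists of the points strictly on
one side of a hyperplane through $D$ of its points, together with some of those
$D$ points. So in $u^{O(1)}$ steps we can list $u^{O(1)}$ subsets that include
all those cut out by ranges. For each of them, the expected number of its
elements in a $2$-sample is within $1$ of half its size. A further deviation of
$u^{3/4}$ has probability $O(u^{-\kappa/4})$. If the constant $\kappa$ is large
enough, some polynomial $\varphi$ therefore gives a $2u^{-1/4}$-approximation of
size $u$. We find it in $u^{O(1)}$ steps by trying them all.

Given an integer $t\ge1$, put $s_j=ct(j+1)^2$ for a large integer constant $c$,
and let $X_0=X$. As long as $|X_j|\ge s_j^5$, stage $j$ cuts $X_j$ into blocks of
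$2s_j^4$ elements, drops an incomplete last block, halves the others, and sends
the result on as $X_{j+1}$. Its error is $O(1/s_j)$. After one pass to count $X$,
all the sizes are known, and the $O(\lg n)$ stages run as a pipeline during a
second pass. They take $\sum_j(n/2^j)s_j^{O(1)}=nt^{O(1)}$ steps. The set that
remains has $(t\lg n)^{O(1)}$ elements. While it has at least $2s_0^4$ of them,
we halve it as a single block, dropping one element if its size is odd. These
last errors form a geometric series with sum $O(1/s_0)$. The total error is at
most $1/t$. The final set has fewer than $2s_0^4$ elements, and it has at least
$s_0^4\ge2gt$ unless it is $X$.

To split $X$, let $2g\le b<n$ and $t=\ceils{n/b}$, and compute a
$1/(2t)$-approximation $W$. Put $b'=b$ if $W=X$, and
$b'=\floors{|W|/(2t)}\ge2g$ otherwise. Compute a $b'$-splitting of $W$ as in
Section~\ref{sec:random}, but with exhaustive search instead of random draws. For
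the first sample, take the polynomial that minimizes the sum in
\eqref{eq:moment}. This costs $t^{O(1)}$ steps and gives $O(t^m)$ cells. Each
$L(C)$ is a range, so for $W\neq X$ it contains at most
$n(1/(2t)+1/(2t))\le b$ elements of $X$. As $Q(X)\subseteq Q(W)$, we have a
$b$-splitting of $X$. If $n\le b$, the empty cell alone will do.

\begin{lemma}\label{lem:onelevel}
Let $|X|=n\ge1$ and let $t\ge1$ be an integer. With two passes, $nt^{O(1)}$ other
steps, and $(t\lg n)^{O(1)}$ words, we can deterministically compute
\begin{enumerate}
\item[(a)] a $1/t$-approximation of size $O(t^4)$ that equals $X$ or has at least
$2gt$ elements;
\item[(b)] for any integer $b\ge\max\set{2g,n/t}$, a $b$-splitting with $O(t^m)$
cells of at most two simplices each.
\end{enumerate}
\end{lemma}

The overhead $t^{O(1)}$ can be reduced by splitting in a constant number $J$ of
levels. Suppose that $|X|\le n$, and let $\tau=(n/b)^{1/J}$. At level
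$j=1,\ldots,J$ we refine each list into lists of at most
$\lceil b\tau^{J-j}\rceil$ elements, proceeding depth-first. A pass over a list
is a pass over $X$ with $O(1)$ tests per element. Level $j$ treats
$O(\tau^{m(j-1)})$ lists at $b\tau^{J-j+O(1)}$ steps each, which is at most
$b\tau^{mJ+O(1)}$ steps in all. The space is $(\tau\lg n)^{O(1)}$ words. These
exponents $O(1)$ do not depend on $J$, so a large $J$ gives the following.

\begin{lemma}\label{lem:multilevel}
Fix $\eta>0$, and let $|X|\le n$ and $2g\le b\le n$. The $O((n/b)^m)$ cells of a
$b$-splitting can be generated deterministically with $O((n/b)^m)$ passes,
$O(b(n/b)^{m+\eta})$ other steps, and $(n/b)^\eta(\lg n)^{O(1)}$ words.
\end{lemma}

\section{Delaunay Triangulations}
\label{sec:alg}

\subsection{The Earlier Algorithms}
Both known planar trade-offs advance about $s$ separate searches during each scan
of the input. In \cite{KMRRSS15} the searches belong to the regions of a sample
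of $s$ sites, and in \cite{BKMRRSS17} to $s$ Voronoi cells. One logarithmic
factor is lost because each scanned site must be located among the searches.
Another is lost because each search occupies a full word. We avoid the first loss
by treating one cell at a time, so that a scanned site is classified by $O(1)$
tests. The navigation stack removes the second.

\subsection{Our Algorithm}
We pad the array conceptually with unused positions, and round $S$, so that $N$
and $S$ are powers of two. We may assume that $S\le N/4$ if $m=1$, and that
$S\le\sqrt N$ if $m\ge2$, since a larger $S$ does not lower the claimed bound. In
particular, $\lambda\ge\lg S$ if $m\ge2$.

The main program generates an $S$-splitting of $H$ by Lemma~\ref{lem:random}. At
each cell it pauses, solves the list $X$, and prints those vertices that the cell
owns and that have negative first coordinate. The cell and the base are kept as
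$O(1)$ ordinary indices. Thus membership in $X$ takes $O(1)$ time, as
Section~\ref{sec:stack} requires.

It remains to solve $X$, which we may assume non-empty. It is tempting to split
$X$ recursively, with one level of recursion for each level of the stack. However,
every level would multiply the total size of the subproblems by a constant, and
the number of levels is not constant. Instead we split $X$ first, and afterwards
give each cell a sequence of increasingly accurate filters. The coarse filters
come from so small a supply that many cells share them. Put
\[
n=\lceil S/4^\ell\rceil,\qquad
b=\min\bigl\{n,\ \lceil(S/\lg S)^{1/m}\rceil\bigr\}.
\]
Both are at least $2g$, because $4^\ell=O(\lg^2S)$. Below, all elements of $X$
are referred to by handles.

\begin{enumerate}
\item Set up the navigation stack for $X$. By Lemma~\ref{lem:onelevel}(b),
compute an $n$-splitting $\mathcal C$ of $X$ with $O(4^{\ell m})$ cells.

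\item By Lemma~\ref{lem:onelevel}(a), compute a $(4^{-\ell}/2)$-approximation of
$X$. From it compute a $(4^{-i}/2)$-approximation $W_i$ for each
$i=1,\ldots,\ell$. Then $W_i$ is a $4^{-i}$-approximation of $X$ of size
$2^{O(i)}$, and either $W_i=X$ or $|W_i|\ge4^i$.

\item For each $C\in\mathcal C$ and each $i=1,\ldots,\ell$:
\begin{enumerate}
\item For each vertex $v$ of a simplex of $C$, find the simplex $\Gamma_i(v)$ of
$\Tri(W_i\setminus L(v))$ that owns $v$.
\item In the expression of $L(C)$ as an intersection of unions of sets $L(v)$,
replace every $L(v)$ by $L(\Gamma_i(v))$. Let the filter $f_i(C)$ test membership
in the resulting set.
\end{enumerate}
The sequence $(f_1(C),\ldots,f_\ell(C))$ is the \emph{signature} of $C$.

\item For each $C\in\mathcal C$, in lexicographic order of the signatures:
\begin{enumerate}
\item Pop filters until the stack holds a prefix of the signature of $C$, and
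push the rest of that signature.
\item Generate a $b$-splitting of $X\cap L(C)$ by Lemma~\ref{lem:multilevel} with
$\eta=1/(2m)$. Carry out every pass by \Pass{}, skipping the candidates outside
$L(C)$.
\item For each cell $C'$ generated, load its list by one more \Pass{} and solve
it with a hull algorithm of Section~\ref{sec:tools}. Report the vertices owned by
both $C$ and $C'$.
\end{enumerate}
\end{enumerate}

\subsection{Analysis}
We begin with the filters. A vertex $v$ considered in step (3a) satisfies the
base constraints, so it lies in $Q(W_i\setminus L(v))$ and $\Gamma_i(v)$ exists.
By \eqref{eq:convex}, $L(v)\subseteq L(\Gamma_i(v))$. Hence every $f_i(C)$
accepts all of $X\cap L(C)$, and no \Pass{} misses an element. Correctness now
follows from Section~\ref{sec:cells}.

Next we verify \eqref{eq:thin}. The set $L(\Gamma_i(v))\setminus L(v)$ is a
range. Its members in $W_i$ are definers of $\Gamma_i(v)$, since nothing in
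$W_i\setminus L(v)$ conflicts with that simplex. So it contains at most $g$
elements of $X$ if $W_i=X$, and at most $S(g/|W_i|+4^{-i})$ otherwise. Both
numbers are at most $(g+1)S/4^i$. A candidate that is accepted by $f_i(C)$ but
lies outside $L(C)$ belongs to one of at most $2D+2$ such ranges. Therefore
$f_i(C)$ accepts at most $n+(2D+2)(g+1)S/4^i=O(S/4^i)$ candidates, as required.

The time for solving $X$ is made up of the following parts.
\begin{itemize}
\item Steps (1) to (3), and the sorting of the signatures, need $O(1)$ scans of
the array and $S\lambda^{O(1)}$ other steps. By (H1), they take $O(N)$ time.

\item In step (4a), each distinct prefix of a signature causes one \Push{}. A
filter of level $i$ is specified by $O(1)$ elements of $W_i$ and of the base, so
there are only $2^{O(i)}$ such filters. Hence there are $2^{O(i^2)}$ prefixes of
length $i$. By Lemma~\ref{lem:stack}, all the pushes together take time
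\[
\sum_{i=1}^{\ell}2^{O(i^2)}\cdot\frac{iN}{2^{2^{i-1}}}=O(N).
\]

\item Over all of $\mathcal C$, steps (4b) and (4c) generate
$O(4^{\ell m}(n/b)^m)=O((S/b)^m)$ cells. The number of passes has the same bound,
and each pass takes $O(S/\lambda+N/S^{m+1})$ time. If $m=1$, there are
$O(\lg S+\lambda^2)$ passes; as $\lambda\le2\lg S$, they take $O(S\lg S+N)$ time.
If $m\ge2$, there are $O(S^{m-1}\lg S)$ passes; as $\lambda\ge\lg S$, they take
$O(S^m+N)$ time.

\item Apart from the passes, step (4b) uses $O((S/b)^m\,b\,(n/b)^\eta)$ steps. If
$m=1$, this is $O(S\lg S)$, since $n/b\le\lg S$. If $m\ge2$, it is $O(S^m)$,
since $(n/b)^\eta\le S^{1/(2m)}=O(b)$. Step (4c) uses
$O((S/b)^m(b^m+b\lg b))=O(S^m+S\lg S)$ steps, including the ownership tests and
the conversion of the output to indices. By (H2), all these steps take
$O(N+S^m+S\lg S)$ time.
\end{itemize}

As to space, the stack occupies $O(S)$ bits. Steps (1) to (3) need
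$(\lg S)^{O(1)}$ short words, step (4b) needs $\sqrt S(\lg S)^{O(1)}$, and step
(4c) needs $O(b^m)=O(S/\lg S)$. Beyond these, only $O(1)$ full words are in use.
The total is $O(S)$ bits.

The main program takes $O(N(N/S)^m)$ expected time to generate an expected number
of $O((N/S)^m)$ lists. Each is solved in $O(N+S^m+S\lg S)$ time, which gives
$O(N(N/S)^m+N^m+N\lg S)$ altogether.

Randomness enters only through Lemma~\ref{lem:random} and, for even $d\ge4$,
through the hull algorithm of step (4c). Suppose that $S\ge N^\varepsilon$, where
we may take $\varepsilon\le1/2$. Then the main program can use
Lemma~\ref{lem:multilevel} with $\eta=\varepsilon/2$ instead. This needs
$O((N/S)^m)$ scans of the array, $O(S(N/S)^{m+\eta})=O(N(N/S)^m)$ other steps,
and $N^{\varepsilon/2}(\lg N)^{O(1)}=O(S)$ bits. We have proved the upper bound.

\begin{theorem}\label{thm:upper}
Fix $d\ge2$ and let $m=\ceils{d/2}$. For every $S\ge\lg N$, a Las Vegas algorithm
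computes the Delaunay triangulation of $N$ sites in general position in
$\mathbb{R}^d$ with $O(S)$ bits of workspace in $O(N(N/S)^m+N^m+N\lg N)$ expected
time. If $d$ is two or odd, and $S\ge N^\varepsilon$ for a fixed $\varepsilon>0$,
a deterministic algorithm attains the same bounds in the worst case.
\end{theorem}

The Delaunay edges and the other lower-dimensional faces can be printed at no
extra asymptotic cost. They correspond to the proper faces of $Q(H)$ whose bottom
has negative first coordinate, and each is recognized exactly once, by $O(1)$
tests at its bottom. The vertices with positive first coordinate give the
vertices of the farthest-site Voronoi diagram. Finally, solving $H$ made no use
of the paraboloid. So the same bounds hold for listing the facets of the convex
hull of any $N$ points in general position in $\mathbb{R}^{d+1}$.

\section{The Lower Bound}
\label{sec:lower}

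\subsection{Hard Inputs}
For a \emph{parameter} $t>0$, consider the site $(t,t^2,\ldots,t^d)$. No $d+1$
such sites lie on a hyperplane. Substituting the site into the equation of a
sphere gives a polynomial
\[
F(t)=\sum_{i=1}^dt^{2i}+\sum_{i=0}^da_it^i,
\]
which is negative exactly when the site is inside. The coefficients of degree
above $d$ are non-negative. By Descartes' rule of signs, $F$ therefore has at
most $d+1$ positive roots, counted with multiplicity. So the sites are in general
position. Also, for the sphere through the sites with parameters
$t_0<\cdots<t_d$, the sign of $F$ changes at each $t_i$ and at no other positive
value.

It follows that these sites form a Delaunay simplex if and only if each of the
$m$ \emph{pairs}
\[
(t_{d-1},t_d),\ (t_{d-3},t_{d-2}),\ \ldots
\]
is consecutive among the input parameters and, when $d$ is even, $t_0$ is the
smallest input parameter.

Let the parameters be a uniformly random sequence of $N$ distinct numbers from
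$\set{1,\ldots,2N}$. A \emph{gap} is a pair $(t,t')$ of consecutive input
parameters with $t'\ge t+2$. A Delaunay simplex is \emph{wide} if all its pairs
are gaps. A subset of $\set{1,\ldots,2N}$ with at most $N/16$ maximal runs is
determined by at most $N/8$ of $2N+1$ possible boundaries. For large $N$ there
are at most $2^N$ such subsets, while $\binom{2N}{N}\ge4^N/(2N+1)$. So with
probability $1-o(1)$ there are $\Omega(N)$ gaps. Every second gap, starting with
the second, gives a family of disjoint gaps that avoid the smallest parameter.
Any $m$ of them determine a wide simplex. Hence, with probability $1-o(1)$, there
are $\Omega(N^m)$ wide simplices.

\subsection{Analysis}
Consider an algorithm that uses $O(S)$ bits and, on every input, takes at most
$T$ expected steps and is correct with probability at least $2/3$. Stop it after
$6T$ steps. By Markov's inequality and averaging, we can fix the random word
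offered at each step so that it finishes correctly on at least half of our
inputs. The size of the output gives $T=\Omega(N^m)$. We may assume that
$T\le N^{m+1}$.

Let the algorithm learn the parameter of every site that it tests or prints. A
step then reads $O(1)$ sites. Divide time into $z=O(T/N)$ \emph{stages}, each so
short that at most $N/2$ sites are read in it. For a given stage and a given
starting configuration, of which there are $2^{O(S)}$, the computation in that
stage is a decision tree on the parameters.

A leaf of such a tree determines the simplices printed in the stage, together
with their parameters. Whenever one of these simplices has a pair $(t,t')$ with
$t'\ge t+2$, we say that the leaf \emph{claims} the value $t+1$. In a correct
run, all claimed values are absent from the input.

Fix a leaf that has read $h\le N/2$ sites and claims at least $k$ distinct
values. If it has seen one of them, that claim is false. Otherwise, given that
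the leaf is reached, the $N$ absent values form a uniformly random subset of the
$2N-h$ unseen ones. So all its claims are true with probability at most
$(N/(2N-h))^k\le(2/3)^k$. Consequently, the probability that any of the trees,
run on the input, makes at least $k$ claims and none of them is false is at most
\[
z\cdot2^{O(S)}\cdot(2/3)^k.
\]
Since $z=O(N^m)$ and $S\ge\lg N$, this is at most $1/4$ for some $k=O(S)$.

There is thus an input with $\Omega(N^m)$ wide simplices on which the algorithm
is correct and every stage claims fewer than $k$ values. On this input a wide
simplex is determined by the $m$ values claimed for it. So a stage prints at most
$k^m$ wide simplices, and $zk^m=\Omega(N^m)$. This gives $T=\Omega(N(N/S)^m)$.

The term $N\lg N$ matters only for $d=2$. In that case each triangle consists of
the smallest site and two consecutive other sites, so a given output is correct
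for at most two of the $N!$ equally likely orders of the parameters. With its
random words fixed, an algorithm that uses tests is a ternary tree of depth at
most $6T$. Hence $3^{6T}\ge N!/4$, and $T=\Omega(N\lg N)$.

\begin{theorem}\label{thm:lower}
Fix $d\ge2$, let $m=\ceils{d/2}$, and let $S\ge\lg N$. Every algorithm that
computes Delaunay triangulations in $\mathbb{R}^d$ with $O(S)$ bits of workspace
and error probability at most $1/3$ needs $\Omega(N(N/S)^m+N^m+N\lg N)$ expected
time on some input of $N$ sites in general position. The bound
$\Omega(N(N/S)^m+N^m)$ holds even if the coordinates are $O(\lg N)$-bit integers
that the algorithm may read and process arbitrarily.
\end{theorem}

\section{Concluding Remarks}

\subsection{Summary}
Theorems~\ref{thm:upper} and~\ref{thm:lower} have a common explanation. In $O(N)$
time, an algorithm with $S$ bits can settle the neighbourhood of about $S$ sites,
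and on hard inputs of no more; these sites account for about $S^m$ simplices. To
reach $S$ sites rather than $S/\lg N$, we combined short handles, quantile
thinning, and shared filters. The price of a push falls doubly exponentially with
its level, which absorbs the growth in the number of filter sequences. The hidden
constants are large, and we make no claim of practicality.

\subsection{Related Developments}
Hierarchies in which smaller sets carry more precise positional hints have also
been used for depth-first search \cite{CGS18}. If the input may be permuted in
place, planar Voronoi diagrams can be computed in $O(N\lg N)$ expected time with
$O(1)$ extra words \cite{CC09}. The trade-off established here is thus a
consequence of the input being read-only.

\subsection{Open Problems}
Our results leave the following questions unanswered.
\begin{enumerate}
\item Can the bounds be attained deterministically when $S=N^{o(1)}$? In two and
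three dimensions, only the outermost splitting would have to be derandomized.
\item We print the Voronoi vertices and the Delaunay edges, but we do not pair up
the two endpoints of a Voronoi edge, as the slower algorithm of \cite{BKMRRSS17}
does. Can this also be done in $O(N^2/S+N\lg N)$ time?
\item For $d\ge3$, what is the trade-off as a function of the actual number of
simplices?
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{AMRW11} T.~Asano, W.~Mulzer, G.~Rote, and Y.~Wang, Constant-work-space
algorithms for geometric problems, \emph{J. Comput. Geom.} 2 (2011), 46--68.

\bibitem{AF92} D.~Avis and K.~Fukuda, A pivoting algorithm for convex hulls and
vertex enumeration of arrangements and polyhedra, \emph{Discrete Comput. Geom.} 8
(1992), 295--313.

\bibitem{BCEG07} A.~Bagchi, A.~Chaudhary, D.~Eppstein, and M.~T. Goodrich,
Deterministic sampling and range counting in geometric data streams, \emph{ACM
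Trans. Algorithms} 3 (2007).

\bibitem{BKM18} B.~Banyassady, M.~Korman, and W.~Mulzer, Geometric algorithms
with limited workspace: A survey, arXiv:1806.05868 (2018).

\bibitem{BKMRRSS17} B.~Banyassady, M.~Korman, W.~Mulzer, A.~van Renssen,
M.~Roeloffzen, P.~Seiferth, and Y.~Stein, Improved time-space trade-offs for
computing Voronoi diagrams, \emph{Proc. STACS} (2017); arXiv:1708.00814.

\bibitem{Bea91} P.~Beame, A general sequential time-space tradeoff for finding
unique elements, \emph{SIAM J. Comput.} 20 (1991), 270--277.

\bibitem{BR94} M.~Bellare and J.~Rompel, Randomness-efficient oblivious sampling,
\emph{Proc. FOCS} (1994), 276--287.

\bibitem{BC82} A.~Borodin and S.~Cook, A time-space tradeoff for sorting on a
general sequential model of computation, \emph{SIAM J. Comput.} 11 (1982),
287--297.

\bibitem{CC09} T.~M. Chan and E.~Y. Chen, Optimal in-place algorithms for 3-D
convex hulls and 2-D segment intersection, \emph{Proc. SoCG} (2009).

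\bibitem{Cha93} B.~Chazelle, An optimal convex hull algorithm in any fixed
dimension, \emph{Discrete Comput. Geom.} 10 (1993), 377--409.

\bibitem{CF90} B.~Chazelle and J.~Friedman, A deterministic view of random
sampling and its use in geometry, \emph{Combinatorica} 10 (1990), 229--249.

\bibitem{CM96} B.~Chazelle and J.~Matou\v{s}ek, On linear-time deterministic
algorithms for optimization problems in fixed dimension, \emph{J. Algorithms} 21
(1996), 579--597.

\bibitem{CGS18} J.~Choudhari, M.~Gupta, and S.~Sharma, Nearly optimal space
efficient algorithm for depth first search, arXiv:1810.07259 (2018).

\bibitem{Cla88} K.~L. Clarkson, A randomized algorithm for closest-point queries,
\emph{SIAM J. Comput.} 17 (1988), 830--847.

\bibitem{CS89} K.~L. Clarkson and P.~W. Shor, Applications of random sampling in
computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989), 387--421.

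\bibitem{DEK15} O.~Darwish, A.~Elmasry, and J.~Katajainen, Memory-adjustable
navigation piles with applications to sorting and convex hulls, arXiv:1510.07185
(2015).

\bibitem{Ede87} H.~Edelsbrunner, \emph{Algorithms in Combinatorial Geometry},
Springer (1987).

\bibitem{Eli75} P.~Elias, Universal codeword sets and representations of the
integers, \emph{IEEE Trans. Inform. Theory} 21 (1975), 194--203.

\bibitem{KMRRSS15} M.~Korman, W.~Mulzer, A.~van Renssen, M.~Roeloffzen,
P.~Seiferth, and Y.~Stein, Time-space trade-offs for triangulations and Voronoi
diagrams, \emph{Proc. WADS} (2015); arXiv:1507.03403.

\bibitem{Mat95} J.~Matou\v{s}ek, Approximations and optimal geometric
divide-and-conquer, \emph{J. Comput. System Sci.} 50 (1995), 203--208.

\bibitem{McM70} P.~McMullen, The maximum numbers of faces of a convex polytope,
\emph{Mathematika} 17 (1970), 179--184.

\bibitem{Mul96} K.~Mulmuley, Randomized geometric algorithms and pseudorandom
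generators, \emph{Algorithmica} 16 (1996), 450--463.

\bibitem{PR98} J.~Pagter and T.~Rauhe, Optimal time-space trade-offs for sorting,
\emph{Proc. FOCS} (1998), 264--268.

\bibitem{PH77} F.~P. Preparata and S.~J. Hong, Convex hulls of finite sets of
points in two and three dimensions, \emph{Comm. ACM} 20 (1977), 87--93.

\bibitem{Sei91} R.~Seidel, Exact upper bounds for the number of faces in
$d$-dimensional Voronoi diagrams, in \emph{Applied Geometry and Discrete
Mathematics: The Victor Klee Festschrift}, AMS (1991).

\end{thebibliography}

\end{document}
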